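# Exact Rees–Sciama effect of a vacuole in an accelerating universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature shift of the CMBR crossing an Einstein–Straus–de Sitter vacuole is studied without expanding in its mass or in the velocity of its boundary. We prove that every ray crossing the vacuum region emerges hotter than the background, for any spatial curvature and cosmological constant. The same sign is proved for rays crossing a class of dust interiors. For the flat universe we obtain asymptotically sharp two-sided bounds, and a closed formula with relative error $O(M^2/r_0^2)$, where $r_0$ is the distance of closest approach. Both are uniform in the boundary velocity and remain valid beyond the cosmological horizon. They exclude the proposed strong enhancement of the fluctuations by refraction.

## Introduction

Temperature fluctuations of the Cosmic Microwave Background Radiation (CMBR) arise partly at recombination, through the Sachs–Wolfe effect [1], and partly in later condensations, through the Rees–Sciama effect [2]. The standard exact model of a condensation is the Einstein–Straus vacuole [3], whose imprint on the CMBR was calculated approximately in [4–6]. Stuchlík and Schee [7] noted that, for $\Lambda>0$, the velocity $V$ of the matching hypersurface (MH) relative to static observers becomes relativistic. They inserted a refracted angle into the formula of [6]. They concluded that some light is totally reflected and that the effect becomes very strong as $V\to1$.

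The best explicit result we know is due to Chen, Kantowski and Dai [8] (see also [9]). For an embedded point mass $M$, it gives the relative temperature shift

$$
\Theta\simeq4MH\,G(\psi),\qquad G(\psi)=\ln\cot\frac\psi2-\cos\psi-\frac13\cos^3\psi ,\tag{1}
$$

where $H$ is the Hubble parameter at the lens and $\psi$ is the angle of incidence. This formula is of lowest order and has no error bound. The transit through the vacuole has been expanded in powers of $V$ [10], and the size of the redshift correction has been estimated for vacuum [11] and dust [12] interiors. The exact frequency ratio is also known [11, 13], but it contains an exit radius that must be found from the travel time. To our knowledge, these works neither establish the sign of the exact effect nor bound it for relativistic $V$.

Here we solve both problems by comparing the ingoing and outgoing halves of a ray. Result 1 gives the sign, Eq. (18) is the exact counterpart of (1), Result 2 gives the bounds, and Result 3 gives the corrections to (1). We set the speed of light and Newton's constant equal to one.

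## 1. The vacuole model in comoving coordinates

The scale factor of the external dust universe obeys

$$
\frac{\dot R^2}{R^2}=\frac{2\mu}{R^3}+\frac\Lambda3-\frac{k}{R^2},\qquad \mu>0 .\tag{2}
$$

We assume $\dot R>0$ from the big bang at $T=0$ until the observation. Let $\Sigma_k(\chi)=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$.

As in [11], we use freely falling coordinates inside the vacuole too. Consider the Lemaître–Tolman metric [14]

$$
g=-dT^2+\frac{(\partial_\xi r)^2}{E^2}d\xi^2+r^2d\Omega^2,\qquad r=\Sigma_k(\chi(\xi))\,R(T-\sigma(\xi)),\tag{3}
$$

with $E=d\Sigma_k/d\chi>0$ and enclosed mass $m=\mu\Sigma_k^3$. The functions $\chi$ and $\sigma$ are continuous and piecewise smooth, and we require

$$
\alpha\equiv\frac{d\ln\Sigma_k}{d\xi}\ge0,\qquad\kappa\equiv-\frac{d\sigma}{d\xi}\ge0,\qquad\alpha+\kappa>0 .
$$

The MH lies at $\xi=\xi_b$, and $\sigma=0$ outside it. The junction conditions hold because $r$ and $E$ are continuous.

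Put $u=1/r$ and $H=\partial_T\ln r$. Thus $H>0$ is the background Hubble parameter at the time $T-\sigma$. From (2) and (3),

$$
H^2=\frac\Lambda3+(E^2-1)u^2+2mu^3,\qquad\partial_\xi r=r(\alpha+\kappa H),\tag{4}
$$

$$
\partial_TH=-uw,\qquad w\equiv(E^2-1)u+3mu^2 .\tag{5}
$$

A layer with $\kappa=0$ is a Friedman region. A layer with $\alpha=0$ is a Schwarzschild–de Sitter region, and the vacuole is such a layer adjacent to the MH, with $m=M$. The family (3) therefore includes a vacuole with an internal Friedman ball that follows (2) with a later bang. For $k=0$, it includes every expanding, marginally bound dust interior whose bang time does not increase outwards.

The coordinates are regular on the horizons. A ray traced back from the MH through the vacuum stays in this chart while $r>0$. Hence the central body may be arbitrary if the ray misses it.

For $k=0$, the velocity of the MH used in [7] is $V=r_bH=(2M/r_b+\Lambda r_b^2/3)^{1/2}$. We also allow $V\ge1$.

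## 2. Null geodesics crossing the matching hypersurface

Consider a non-radial ray. Let $\omega$ be its frequency and $C$ its direction cosine relative to the outward radial direction, both measured by comoving observers. With $\psi$ the acute angle to the radial line, write

$$
c=|C|=\cos\psi,\qquad x=\sin\psi,\qquad s=-\ln x .
$$

The angular momentum $L=\omega rx$ is conserved. With $X=\partial_\xi r/E$, the Hamiltonian $\omega=(p_\xi^2/X^2+L^2/r^2)^{1/2}$ gives $d\xi/dT=C/X$ and $dC/dT=x^2[Eu-C(\partial_T\ln X-H)]$. By (4) and (5),

$$
\frac{d\xi}{dT}=\frac{EuC}{\alpha+\kappa H},\qquad\frac{dC}{dT}=x^2u\left(E+\frac{\kappa wC}{\alpha+\kappa H}\right).\tag{6}
$$

Since $dC/dT>0$ whenever $C=0$, a ray that enters and leaves has exactly one deepest shell $\xi_*$. It crosses each shell of $(\xi_*,\xi_b]$ once inwards and once outwards. We label these branches $-$ and $+$, and the entry and exit events 1 and 2.

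Let a prime denote $d/d\xi$ along the ray. Equations (6) give

$$
s_\pm'=\alpha+\frac\kappa E D_\pm,\qquad D_\pm\equiv EH_\pm\pm w_\pm c_\pm .\tag{7}
$$

We shall also need

$$
q\equiv\frac{Eu+HC}{x}.\tag{8}
$$

Along the ray, $C'=x^2s'/C$, $E'=\alpha(E^2-1)/E$, and

$$
Eu'=-(\alpha+\kappa H)\left(Eu+\frac HC\right),\qquad H'=-w\left(\frac{\alpha+\kappa H}{EC}+\kappa u\right).
$$

Substitution into $xq'=E'u+Eu'+CH'+(Eu+H/C)s'$ yields

$$
q'=-\frac{3\alpha mu^2}{Ex}.\tag{9}
$$

In the vacuum, $q$ is constant. It equals $1/b$, where $b$ is the ratio of $L$ to the Killing energy $\omega(E+rHC)$.

## 3. The refraction law and the sign of the fluctuation

The photon momentum is continuous across the MH [15], so there is no reflection. The angles $\psi_S>\arccos V$, measured by static observers and interpreted in [7] as totally reflected, have $C<0$. They belong to photons that the expanding MH overtakes, that is, to photons entering the vacuole.

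Outside the vacuole $R\omega$ is constant, and on the MH it is proportional to $r_b\omega=L/x$. A Planck spectrum therefore emerges with

$$
1+\Theta=\frac{\sin\psi_1}{\sin\psi_2},\qquad Y\equiv\ln(1+\Theta)=s_2-s_1 .\tag{10}
$$

The net change of the comoving angle is thus the whole Rees–Sciama effect, and no further refraction term is to be added.

### 3.1 An identity relating the two branches

Take one point on each branch, with the same $m$ and $E$, and with $\delta\equiv u_--u_+>0$. Define

$$
\bar H=\frac{H_++H_-}2,\qquad\bar c=\frac{H_+c_++H_-c_-}{2\bar H}.
$$

Equations (4), (5) and (8) imply

$$
H_-^2-H_+^2=\delta\,(w_++w_--m\delta^2),\qquad q_+x_+-q_-x_-=2\bar H\bar c-E\delta .\tag{11}
$$

In $D_+-D_-=w_+c_++w_-c_--E(H_--H_+)$, write $c_\pm=\bar c+(c_\pm-\bar c)$ and eliminate $w_++w_-$ by (11). We obtain

$$
D_+-D_-=m\bar c\,\delta^2+\frac{H_--H_+}{\delta}(q_+x_+-q_-x_-)+\frac{(c_--c_+)(H_+w_--H_-w_+)}{2\bar H}.\tag{12}
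$$

### 3.2 Positivity of the temperature shift

Assume one of the following:

- **(a)** the ray stays in the vacuum between entry and exit;
- **(b)** the background Hubble parameter is non-increasing up to the exit time, which by (5) is automatic for $k\le0$.

We compare the branches on the same shell. The shell expands between the two passages, so $\delta>0$.

First we show that $q_+\ge q_-$. (A related monotonicity of the photon energy in collapsing clouds was studied in [16].) The two values agree at $\xi_*$. Wherever $q_+<q_-$, Eq. (8) gives $u_+/x_+<u_-/x_-$, and hence $u_+^2/x_+<u_-^2/x_-$. By (9), $(q_+-q_-)'\ge0$ there, so the difference cannot become negative. Moreover,

$$
(H_--H_+)(q_+-q_-)\ge0,\tag{13}
$$

because $q_+=q_-$ in case (a) and $H_-\ge H_+$ in case (b).

Now put $Z=s_+-s_-$, so that $Z(\xi_*)=0$ and $Z(\xi_b)=Y$. Let $A$ denote positive constants depending on the ray. The segment between entry and exit is compact, so $(H_--H_+)/\delta$ and $(H_+w_--H_-w_+)/\delta$ are bounded, by (5) and (11). Also,

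$$
|x_+-x_-|\le|Z|,\qquad|c_+^2-c_-^2|\le2|Z|,
$$

$$
q_+x_+-q_-x_-=(q_+-q_-)x_-+q_+(x_+-x_-).
$$

By (13), the second term of (12) is at least $-A|Z|$. The second relation in (11) gives $\delta\le A(c_++c_-+|Z|)$. The modulus of the third term is at most a constant times $|c_--c_+|\delta$, and hence at most $A|Z|$. Equation (7) now gives

$$
Z'\ge\frac{\kappa m\bar c\,\delta^2}{E}-A|Z| .\tag{14}
$$

Where $Z<0$, the function $e^{-A\xi}Z$ is non-decreasing, so $Z$ cannot become negative. Therefore $(e^{A\xi}Z)'\ge e^{A\xi}\kappa m\bar c\,\delta^2/E$, and integration proves the following.

**Result 1.** *Under (a) or (b), every non-radial ray that enters and leaves the inhomogeneity has $\Theta\ge0$. Equality holds only if $\sigma$ is constant on all the shells visited. In particular, $\Theta>0$ for every such ray through a vacuole, whatever the field strength and the velocity of the MH.*

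## 4. Temperature fluctuations at arbitrary velocity of the matching hypersurface

From now on the ray stays in the vacuum, where we choose $\xi=-\sigma$. Then $s_\pm'=D_\pm/E$, and $m=M$, $E$ and $q$ are constant. We may therefore pair points with the same *angle* $\psi$. Their radii satisfy the algebraic equations

$$
Eu_\pm\pm cH_\pm=qx,\qquad\text{so that}\qquad E\delta=2c\bar H .\tag{15}
$$

Identity (12) reduces to

$$
D_+-D_-=Mc\,\delta^2 .\tag{16}
$$

Combining this with $D_++D_-=2E\bar H-c\delta\,[E^2-1+3M(u_++u_-)]$, we find

$$
D_\pm=\frac{\bar H}{E}P_\pm,\qquad P_\pm=c^2+E^2x^2-2Mc^2(2u_\pm+u_\mp).\tag{17}
$$

Both branches span the same interval of $\xi$. If $D_\pm>0$ along them, then $\int_0^{s_2}ds/D_+=\int_0^{s_1}ds/D_-$. Equations (15)–(17) turn this into the exact law

$$
\int_{s_1}^{s_1+Y}\frac{ds}{D_+}=I\equiv4M\int_0^{s_1}\frac{c^3\,ds}{P_+P_-}.\tag{18}
$$

The large Doppler terms have cancelled, leaving a positive integral. The profile in (1) is $G=\int_0^sc^3ds$, and it satisfies $G\le c^3s$.

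### 4.1 Bounds in the flat universe

Let $k=0$ and $\Lambda\ge0$, so that $E=1$ and $H^2\ge2Mu^3$. Let $r_0$ be the least radius between entry and exit, and put $\varepsilon=M/r_0$ and $G_1=G(\psi_1)$. Evaluating (8) at $\xi_*$ shows that $0<q\le1/r_0$.

On the outgoing branch $r$ increases, so $D_+=H+3Mu^2c>H_2$. Hence $s_+$ increases strictly. Since $s_-\le s_+$, every ingoing point has a unique outgoing partner with the same angle.

For the lower bound, consider

$$
W(\xi)=\int_{s_-(\xi)}^{s_+(\xi)}\frac{ds}{D_+}-4M\int_0^{s_-(\xi)}c^3ds .
$$

Evaluating all quantities at the ingoing point and its partner, we get

$$
W'=1-\frac{D_-}{D_+}-4Mc^3D_-=\frac{Mc\,\delta^2}{D_+}(1-P_+P_-).
$$

This is positive, since $0<P_+<1$ and $P_-<P_+$. No assumption on the sign of $D_-$ is needed. As $W(\xi_*)=0$, it follows that $Y/H_2>\int_{s_1}^{s_2}ds/D_+>4MG_1$.

For the upper bound, differentiate (15) on the outgoing branch. With $dc/ds=x^2/c$, this gives $du/ds=-H(u+H/c)/D_+$ and

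$$
\frac{dD_+}{ds}=-\frac{3Mu}{D_+}\left(u^2+3uHc+2H^2-3Mu^3x^2\right)<0 .\tag{19}
$$

For $s\ge s_1$ we thus have $D_+\le D_+(s_1)=\bar HP_+<H_1$. If $\varepsilon<1/6$, then $P_\pm\ge1-6\varepsilon>0$. Equation (18) applies and gives $Y<H_1I\le4MH_1G_1/(1-6\varepsilon)^2$.

It remains to compare $H_1$ with $H_2$. Let $\varepsilon\le1/12$. Using $x_1G_1\le x_1s_1\le1/e$, we have

$$
q(x_1-x_2)<qx_1Y<\frac{16\varepsilon}{e}H_1<\frac{H_1}2 .
$$

Equation (8) at the two ends then gives

$$
u_1-u_2=H_1c_1+H_2c_2+q(x_1-x_2)<\tfrac32(H_1+H_2).\tag{20}
$$

Since $H_1^2-H_2^2<6Mu_1^2(u_1-u_2)$, we obtain $H_1-H_2<9Mu_1^2$.

**Result 2.** *For $k=0$, $\Lambda\ge0$ and any $V$, a non-radial ray crossing the vacuum region satisfies*

$$
4MH_2\,G(\psi_1)<\ln(1+\Theta)<\frac{4MH_1\,G(\psi_1)}{(1-6\varepsilon)^2}.\tag{21}
$$

*The lower bound holds for every such ray, and the upper bound for $\varepsilon<1/6$. For $\varepsilon\le1/12$,*

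$$
0<1-\frac{H_2}{H_1}<9\eta,\qquad\eta\equiv\frac{M}{r_1^2H_1}\le\sqrt{\frac\varepsilon2}.\tag{22}
$$

The ratio of the two bounds tends to one as $\varepsilon\to0$, so the coefficient 4 is optimal in both.

### 4.2 Corrections to the lowest-order formula

We keep $k=0$, $\Lambda\ge0$, and let $\varepsilon\to0$. All constants implied by $O(\cdot)$ are independent of $V$, $\Lambda$ and $\psi_1$. Let $\Omega_1=2Mu_1^3/H_1^2\le1$ be the matter density parameter at entry, so that $\eta=\Omega_1V_1/2$.

Equations (4) and (15) give

$$
0<H_--H_+=2Mc\,(u_-^2+u_-u_++u_+^2)<6Mu_-^2,\qquad u_++u_-=2qx+c(H_--H_+).\tag{23}
$$

At entry this implies $u_1<4qx_1$, and hence $Mu_1s_1=O(\varepsilon)$. We also have $H_1c_1<u_1$, because $q>0$. With $G_1\le c_1^3s_1$ and (21), these estimates yield

$$
Y,\ MH_1G_1,\ MH_1c_1=O(\varepsilon),\qquad\eta Y,\ \eta MH_1G_1=O(\varepsilon^2).\tag{24}
$$

On the right side of (18), Eqs. (17) and (23) give $1/(P_+P_-)=1+12Mqxc^2+O(\varepsilon^2)$. Thus

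$$
I=4M\,[G_1+12MqJ(\psi_1)]\,[1+O(\varepsilon^2)],\tag{25}
$$

where

$$
J(\psi)=\int_\psi^{\pi/2}\cos^6\phi\,d\phi=\frac5{16}\left(\frac\pi2-\psi\right)-x\left(\frac{c^5}6+\frac{5c^3}{24}+\frac{5c}{16}\right).
$$

On the left side, (16) gives $D_+(s_1)=H_1-3Mu_1^2c_1+4Mc_1^3\bar H^2$. By (23), $0<H_1-\bar H<3Mu_1^2$, so

$$
D_+(s_1)=H_1\left[1-3\eta c_1+4MH_1c_1^3+O(\varepsilon^2)\right].\tag{26}
$$

For $s_1\le s\le s_2$, Eqs. (20) and (22) show that $0<u_1-u<3H_1$, and that $H$ and $D_+$ both equal $H_1[1+O(\eta)]$. Equation (19) becomes

$$
\frac{d\ln D_+}{ds}=-\tfrac32\Omega_1+O(\eta+\varepsilon).
$$

Integrating in (18) and using (24), we find

$$
Y=D_+(s_1)\,I\left[1-\tfrac34\Omega_1Y+O(\varepsilon^2)\right].
$$

By (21), (22) and (24), we may put $Y=4MH_1G_1+O(\varepsilon^2)$ inside the bracket. We then insert (25) and (26). The cross terms between this bracket and that of (26) are $O(\varepsilon^2)$ by (24).

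**Result 3.** *For $k=0$ and $\Lambda\ge0$, uniformly in $V$ and $\psi_1$,*

$$
\ln(1+\Theta)=4MH_1\left[1-\tfrac32\Omega_1V_1\cos\psi_1+MH_1\left(4\cos^3\psi_1-3\Omega_1G\right)\right]\left[G+\frac{12M}{b}J\right]\left[1+O(\varepsilon^2)\right],\tag{27}
$$

*where $G$ and $J$ are taken at $\psi_1$, and $b=r_1\sin\psi_1/(1-V_1\cos\psi_1)$.*

For small $V$, the term containing $V_1$ only moves $H$ to the middle of the crossing, in agreement with (1). The terms in $M/b$ and $MH_1$ are absent from (1). For $\Omega_1\sim1$ and a fixed angle, they have relative orders $V^2$ and $V^3$, and the remainder is $O(V^4)$.

As a check, for $\psi_1\to0$ the second term of $I$ becomes $15\pi M^2/2b$. This is the Schwarzschild time delay that corresponds, through $dt=b\,d\varphi$, to the known second-order deflection $15\pi M^2/4b^2$.

### 4.3 Dependence on the viewing angle and the epoch

An observer at comoving distance $\chi_0$ from the MH sees the ray at an angle $\beta$ from the centre, where $\sin\psi_2=(1+\chi_0/\chi_b)\sin\beta$. We show that these observed data control $\varepsilon$. Put $p=(u_2+H_2)/\sin\psi_2$. Equations (4) and (8) give

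$$
q^2+\frac\Lambda3-u^2(1-2Mu)=\frac{(H+uC)^2}{x^2}\ge0,\qquad q^2+\frac\Lambda3<q^2+H_2^2\le p^2 .
$$

Suppose $3\sqrt3Mp<1$. Then $u_2<1/(3M)$, and the ray cannot reach $u=1/(3M)$. Hence $u^2/3\le u^2(1-2Mu)<p^2$ all along it. Since $r_b\to0$ in the past, the ray traced backwards meets the MH, provided the central body is smaller than $1/(\sqrt3p)$. It is therefore a crossing ray, with

$$
\varepsilon<\frac{\sqrt3\,M\,(1/r_2+H_2)}{\sin\psi_2}.\tag{28}
$$

This bound decreases with time.

Finally, $0<G(\psi_2)-G_1<Yc_2^3$ and $H_2c_2<q\le1/r_0$. By Result 2, replacing $\psi_1$ with $\psi_2$ changes $G$ by a relative amount $O(\varepsilon)$. Thus

$$
\Theta=4MH_2\,G(\psi_2)\,[1+O(\sqrt\varepsilon)]\tag{29}
$$

at all sufficiently late epochs, including those with $V_2\ge1$.

Take the values $M=7\cdot10^{18}M_\odot$ and $\Lambda=10^{-52}\,\mathrm{m^{-2}}$ used in [7]. When the MH reaches the cosmological horizon, $4MH_2\approx2.4\cdot10^{-4}$ and $\varepsilon<2.1\cdot10^{-4}/\sin\psi_2$.

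The refracted formula of [7] behaves differently. For $V>0$ it assigns a non-zero shift even to a grazing ray, whereas the true shift vanishes at the rim as $\cos^5\psi$.

## 5. Concluding remarks

Comparing the two halves of a ray gives non-perturbative control of the Rees–Sciama effect of a vacuole. Three physical consequences follow.

1. **The vacuum region is always hot.** For rays that miss the central bodies, the shifts from non-overlapping vacuoles never cancel. The redshift $z$ between a comoving source and observer in the Friedman region is at most the Friedman value $z_F$ for the same two times. For $k=0$ and $\Lambda\ge0$, Eq. (21) gives
$$
\ln\frac{1+z_F}{1+z}\ge4H_0\sum_iM_i\,G(\psi_{1,i}),
$$
where $H_0$ is the Hubble parameter at observation.

2. **No part of the vacuole is hidden by total reflection.** In the flat universe, every direction outside the central disc excluded in Section 4.3 carries transmitted CMBR.

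3. **Accelerated expansion does not amplify the fluctuation.** Within the error in (29), the amplitude decreases to $4M\sqrt{\Lambda/3}\;G(\psi_2)$. It is not enhanced at the static radius or at the cosmological horizon.

Results 2 and 3 are proved only for the flat universe and for rays that avoid the central body. Result 1 covers rays through interiors of the form (3). It makes no claim about rays through static or collapsing cores.
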